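# One potential function for parity objectives in countable MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer, Mayr, Shirmohammadi and Wojtczak classified the parity objectives for which memoryless deterministic strategies suffice in countable Markov decision processes (MDPs). Their central theorem says that, for {0,1,2}-parity in a finitely branching MDP, one such strategy is optimal wherever an optimal strategy exists. We give a direct proof: define one real function on states, and always take a value-preserving move that minimises it. The deepest tool used is the convergence theorem for nonnegative supermartingales. We also give short proofs of the rest of the classification.

## 1. Setting and results

An MDP has a countable set of states, each either *controlled* or *random*, and each with at least one successor. A random state $s$ moves to its successor $t$ with probability $P(s,t)>0$. A *strategy* chooses successors at controlled states, possibly using the history and randomisation. It is *memoryless deterministic* (MD) if it fixes one successor for each controlled state. We write $X_0X_1\cdots$ for the play, and $\mathbb P_s^\sigma,\mathbb E_s^\sigma$ for probability and expectation from $s$ under $\sigma$.

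Each state $s$ has a colour $c(s)$ from a finite subset of $\mathbb N$. The parity objective $W$ is the set of plays whose largest infinitely recurring colour is even. The colour sets $\{1,2\}$ and $\{0,1\}$ give the Büchi and co-Büchi objectives. The *value* of $s$ is $v(s)=\sup_\sigma\mathbb P_s^\sigma(W)$. A strategy is *$\varepsilon$-optimal from $s$* if it wins with probability at least $v(s)-\varepsilon$, and *optimal from $s$* if it attains $v(s)$.

We need only a weak form of finite branching:

> **(F)** Every controlled state of colour 0 has finitely many successors.

**Theorem 1 (main theorem).** *If the colours lie in $\{0,1,2\}$ and (F) holds, then a single MD strategy is optimal from every state that has an optimal strategy.*

This contains Theorem 16 of [1], on {0,1,2}-parity with finite branching. It also contains Theorem 12 of [1], on Büchi objectives with arbitrary branching, where (F) is vacuous.

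Two further results complete the classification. Neither is used to prove Theorem 1.

**Theorem 2.** *If the colours lie in $\{0,1\}$ and (F) holds, then for every $\varepsilon>0$ a single MD strategy is $\varepsilon$-optimal from every state.*

**Theorem 3.** *In each case below, some MDP has a state of value 1 from which every randomised finite-memory strategy wins with probability 0:*

- *(a) {1,2,3}-parity, finitely branching;*
- *(b) co-Büchi, infinitely branching;*
- *(c) Büchi, finitely branching;*
- *(d) safety, infinitely branching.*

*Deterministic strategies attain the value in (a) and (b), and approach it in (c) and (d).*

For reachability and safety (reaching or avoiding a target set), give each target state a self-loop as its only transition. Reachability is then encoded by colouring targets 0 and other states 1, so (F) holds. Safety is encoded by colouring targets 1 and the other states either all 2 or all 0. Theorems 1 and 2 therefore give MD strategies in these cases:

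| Branching | Optimal, where one exists | $\varepsilon$-optimal |
|---|---|---|
| Arbitrary | reachability, safety, {1,2} | reachability |
| Finite | reachability, safety, {0,1}, {1,2}, {0,1,2} | reachability, safety, {0,1} |

Every class of the Mostowski hierarchy missing from a cell contains, after renaming colours, the corresponding example of Theorem 3. This is the full dichotomy of [1, Figure 1].

## 2. Previous proofs and what is new

The proof of the main theorem in [1] has four layers:

1. Ornstein's theorem on MD strategies for reachability [2], and an infinite patching construction that makes one strategy work from all starting states.
2. An optimal safety strategy, with two lemmas on the level sets of the safety value.
3. A switching argument that combines safety and reachability strategies using the thresholds $1/3$ and $2/3$.
4. A reduction from optimal to almost-sure winning, through a conditioned MDP and a comparison of path measures.

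Later work gives a streamlined account of Ornstein's method [3], refines the memory bounds for parity [4], and extends the uniformisation to general tail objectives [5]. The treatments I know still rely on conditioned MDPs and on fixing a strategy region by region. I describe this later literature from memory and have not been able to search it.

**The new contribution is a proof of Theorem 1 that uses none of these four layers.** It constructs no auxiliary MDP, solves no reachability or safety problem, and does no patching or switching. The strategy is read off at all states at once from the function $V$ in (4) below. Only the elementary observation that optimal strategies remain optimal after one step is shared with [1], and we prove it here.

Several ingredients are classical:

- The slowly growing function in Step 2 is a de la Vallée-Poussin construction.
- Drift arguments go back to Foster [6]. Related certificates for recurrence and termination appear in [7, 8].
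- The end of the proof follows the "thrifty and equalizing" principle of Dubins and Savage [9].

For Theorem 2, we replace the safety-threshold analysis of [1] by discounting, in the spirit of Blackwell [10], applied only at colour 1. We then use Ornstein's patching argument [2, 3, 5], proved in full. Theorem 3 merely merges the examples and arguments of [1], which credits (c) to Krčál and to Baier, Bertrand and Schnoebelen, and the MDP for (d) to Kučera.

## 3. Preliminaries

We use the following textbook fact [11]. A nonnegative supermartingale $(Y_n)$ with constant $Y_0<\infty$ converges almost surely to a finite limit, and $\mathbb P(\sup_nY_n\ge a)\le Y_0/a$ for $a>0$. We write $\mathbb E[Z;W]$ for the integral of $Z$ over $W$.

Given $s$ and $\sigma$, let $p(t)=\mathbb P_s^\sigma(X_1=t)$, and let $\sigma'$ be the continuation strategy, $\sigma'(\rho)=\sigma(s\rho)$. For every nonnegative measurable function $Z$ of the play,

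$$\mathbb E_s^\sigma[Z(X_1X_2\cdots)]=\sum_t p(t)\,\mathbb E_t^{\sigma'}[Z].\tag{1}$$

Such sums range over the support of $p$. Membership in $W$ does not depend on a finite prefix, and the controller can play nearly optimally after any first step. Hence

$$v(s)\ge\sum_t p(t)\,v(t).\tag{2}$$

In particular, $v(s)\ge v(t)$ for each successor $t$ of a controlled state $s$.

## 4. Proof of the main theorem

Let $N$ be the number of visits to colour 1 before the first visit to colour 2, counting all visits to colour 1 if colour 2 never occurs. Then $N<\infty$ on $W$.

We would like to move so as to reduce the expectation of $N$ on winning plays. That expectation may be infinite, so we use $f(N)$ for a slowly growing function $f$.

### Step 1. Value-preserving moves

Let $O$ be the set of states that have an optimal strategy. We may assume it is nonempty. If $\sigma$ is optimal from $s$, then (1) and (2) give

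$$v(s)=\sum_t p(t)\,\mathbb P_t^{\sigma'}(W)\le\sum_t p(t)\,v(t)\le v(s).$$

Equality holds throughout. Thus, whenever $p(t)>0$, the continuation $\sigma'$ is optimal from $t$. If $s$ is controlled, each such $t$ also belongs to

$$A(s)=\{t\in O: t\text{ is a successor of }s\text{ and }v(t)=v(s)\},$$

so $A(s)$ is nonempty. Starting in $O$, any MD strategy that chooses from the sets $A(s)$ stays in $O$ and makes $v(X_n)$ a martingale.

### Step 2. The potential

List $O$ as $s_1,s_2,\dots$, with repetitions allowed, and choose $\sigma_i$ optimal from $s_i$. Since $N<\infty$ on $W$, dominated convergence gives, for each $k\ge1$, an integer $m_k\ge2^k$ with

$$\mathbb E_{s_i}^{\sigma_i}[\min(1,N/m_k);W]\le2^{-k}\qquad\text{for all }i\le k.$$

For $n\in\mathbb N$ put

$$f(n)=\sum_{k\ge1}\min(1,n/m_k).\tag{3}$$

This function is finite, strictly increasing and unbounded, and $\mathbb E_{s_i}^{\sigma_i}[f(N);W]\le(i-1)+\sum_{k\ge i}2^{-k}<\infty$. Therefore

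$$\boxed{V(s)=\inf\bigl\{\mathbb E_s^\sigma[f(N);W]:\ \sigma\text{ is optimal from }s\bigr\}}\tag{4}$$

is finite and nonnegative on $O$.

### Step 3. The potential decreases

For $s\in O$ of colour 0 or 1, define

$$V^+(s)=\begin{cases}\inf_{t\in A(s)}V(t)&\text{if $s$ is controlled,}\\ \sum_tP(s,t)V(t)&\text{if $s$ is random,}\end{cases}\qquad D(s)=V(s)-V^+(s).$$

Deleting the first state of a play from $s$ reduces $N$ by $c(s)$. So for every $\sigma$ optimal from $s$, Step 1 and (1) give

$$V^+(s)\le\sum_t p(t)V(t)\le\sum_t p(t)\,\mathbb E_t^{\sigma'}[f(N);W]=\mathbb E_s^\sigma[f(N-c(s));W].\tag{5}$$

Since $f$ is increasing, taking the infimum over $\sigma$ shows that $D(s)\ge0$.

At colour 1 we get more. For each integer $K\ge1$ there is $\delta_K>0$ such that

$$f(n)-f(n-1)\ge\delta_K\,(K-f(n))\qquad\text{for all }n\ge1.$$

Indeed, the left side is always positive, while $K-f(n)$ is positive for only finitely many $n$. When $c(s)=1$, substituting in (5) and using $\mathbb P_s^\sigma(W)=v(s)$ yields

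$$V^+(s)\le(1+\delta_K)\,\mathbb E_s^\sigma[f(N);W]-\delta_KK\,v(s).$$

Take the infimum over $\sigma$ and rearrange:

$$K\,v(s)\le V(s)+D(s)/\delta_K\qquad\text{whenever }c(s)=1\text{ and }K\ge1.\tag{6}$$

### Step 4. The strategy

At each controlled $s\in O$ of colour 0 or 1, choose $\tau(s)\in A(s)$ with

$$V(\tau(s))\le V^+(s)+\tfrac12D(s)=V(s)-\tfrac12D(s).\tag{7}$$

If $A(s)$ is finite, simply minimise $V$. Otherwise $c(s)=1$ by (F), and there are two cases:

- If $v(s)>0$, then (6) with large $K$ gives $D(s)>0$, so a near-minimiser satisfies (7).
- If $v(s)=0$, then $v$, and hence $V$, vanishes on $A(s)$, so every choice is a minimiser.

At controlled $s\in O$ of colour 2, choose any $\tau(s)\in A(s)$. Outside $O$, choose arbitrarily.

### Step 5. The strategy is optimal

Run $\tau$ from any $s\in O$, and let $T\le\infty$ be the first time colour 2 occurs. By (7) at controlled states and the definition of $D$ at random states,

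$$Y_n=V(X_{\min(n,T)})+\tfrac12\sum_{j<\min(n,T)}D(X_j)$$

is a nonnegative supermartingale, so it is almost surely bounded. On almost every play with $T=\infty$, it follows that $B=\sup_nV(X_n)$ is finite and $D(X_n)\to0$.

If such a play visits colour 1 infinitely often, then (6) at those visits gives $\liminf_n v(X_n)\le B/K$ for every $K$. Thus the event

$$E=\{\text{colour 2 never occurs, colour 1 occurs infinitely often, and }\liminf_n v(X_n)>0\}$$

has probability zero from every state of $O$. By the Markov property and a countable union bound, almost surely no suffix of the play lies in $E$.

Every losing play has a suffix with no colour 2 and infinitely many visits to colour 1. Hence $\liminf_n v(X_n)=0$ on almost every losing play. By Step 1, $v(X_n)$ is a martingale with values in $[0,1]$. It converges almost surely, and its limit vanishes almost surely outside $W$. Therefore

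$$v(s)=\mathbb E_s^\tau\bigl[\lim_n v(X_n)\bigr]\le\mathbb P_s^\tau(W).\qquad\blacksquare$$

## 5. The rest of the classification

### Proof of Theorem 2

Here $N=\sum_n c(X_n)$ and $W=\{N<\infty\}$.

**One starting state.** Fix $s_0$ and $\eta>0$. For $0<\beta<1$, let $w(s)=\sup_\sigma\mathbb E_s^\sigma[\beta^N]$, where $\beta^\infty=0$. Since $\beta^N\uparrow\mathbf 1_W$ as $\beta\uparrow1$, we can fix $\beta$ with $w(s_0)\ge v(s_0)-\eta$.

By (1), $w(s)$ is at most $\beta^{c(s)}$ times the supremum of $w$ over the successors of $s$, or times its average if $s$ is random. Fix $\gamma\in(\beta,1)$. Then some MD strategy $\tau$ satisfies

$$w(s)\le\gamma^{c(s)}\,\mathbb E_s^\tau[w(X_1)]\qquad\text{for all }s.$$

At colour 0 it chooses a maximiser, which exists by (F). At colour 1 it chooses a successor achieving at least $\beta/\gamma$ times the supremum. Iterating and using $w\le1$ gives

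$$w(s_0)\le\lim_n\mathbb E_{s_0}^\tau\bigl[\gamma^{c(X_0)+\dots+c(X_n)}\bigr]=\mathbb E_{s_0}^\tau[\gamma^N]\le\mathbb P_{s_0}^\tau(W).$$

So $\tau$ is $\eta$-optimal from $s_0$.

**All starting states (Ornstein's argument).** Assume $\varepsilon<1$, list all states as $s_1,s_2,\dots$, and put $\varepsilon_i=\varepsilon2^{-i}$. Starting with the given MDP $M_0$, we define MDPs $M_i$, with value functions $v_i$, by deleting choices. This preserves (F).

In $M_{i-1}$, take an MD strategy $\tau_i$ that is $\varepsilon_i^2$-optimal from $s_i$, and put

$$r_i(s)=v_{i-1}(s)-\mathbb P_s^{\tau_i}(W),\qquad G_i=\{s:r_i(s)\le\varepsilon_i\}.$$

Obtain $M_i$ by keeping only the choice of $\tau_i$ at each controlled state of $G_i$. Two facts follow.

- We have $v_i\ge v_{i-1}-\varepsilon_i$. Indeed, any strategy of $M_{i-1}$ can switch permanently to $\tau_i$ on first visiting $G_i$. The result is a strategy of $M_i$, and its winning probability is lower by at most $\varepsilon_i$.
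- Under $\tau_i$, the process $r_i(X_n)$ is a nonnegative supermartingale by (1) and (2). So the play from $s_i$ leaves $G_i$ with probability at most $r_i(s_i)/\varepsilon_i\le\varepsilon_i$.

Since $s_i\in G_i$, every choice is eventually fixed. The resulting MD strategy $\tau$ agrees with $\tau_i$ on $G_i$. Hence, for every $i$,

$$\mathbb P_{s_i}^\tau(W)\ge\mathbb P_{s_i}^{\tau_i}(W)-\varepsilon_i\ge v_{i-1}(s_i)-2\varepsilon_i\ge v(s_i)-\sum_{j<i}\varepsilon_j-2\varepsilon_i=v(s_i)-\varepsilon.\qquad\blacksquare$$

### Proof of Theorem 3

A finite-memory strategy has finitely many modes and may randomise both its moves and its mode updates. As in the proofs of [1], running it makes the pair (state, mode) a time-homogeneous Markov chain.

From the initial state $h$, the controller selects a random state $q_i$, $i\ge1$. This state moves to a bad state $b$ with probability $2^{-i}$, and otherwise to $h$. The selection is either *direct*, by edges $h\to q_i$, or through a finitely branching *ladder* of controlled states, with edges $h\to\ell_1$, $\ell_i\to\ell_{i+1}$ and $\ell_i\to q_i$.

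| Case | Selection | Successor of $b$ | Objective |
|---|---|---|---|
| (a) | ladder | $h$ | $c(h)=2$, $c(b)=3$, otherwise 1 |
| (b) | direct | $h$ | $c(b)=1$, otherwise 0 |
| (c) | ladder | $b$ | $c(h)=2$, otherwise 1 |
| (d) | direct | $b$ | avoid $b$ |

In all four cases, a play wins exactly when it visits $h$ infinitely often and $b$ finitely often.

Fix $m\ge1$ and select $q_{m+k}$ after the $k$-th visit to $h$. The probability of ever entering $b$ is at most $\sum_{k\ge1}2^{-m-k}=2^{-m}$, so $v(h)=1$. In (a) and (b), this strategy always returns to $h$, and it wins almost surely by the Borel–Cantelli lemma.

Now fix a finite-memory strategy. A play that visits $h$ infinitely often visits some pair $(h,\mu)$ infinitely often. If the chain can return from $(h,\mu)$ to $h$, then it can reach some $q_i$, and hence $b$. Each visit to that pair therefore gives a fixed positive probability of reaching $b$ within a fixed number of steps. So almost every play that visits $h$ infinitely often also visits $b$ infinitely often, and the strategy wins with probability 0. $\blacksquare$
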